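\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\sS}{\mathit{ss}}

\title[Newton polygons of $p$-rank at least $g-4$]
{A short proof that Newton polygons of $p$-rank at least $g-4$ occur for smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pries proved that, in every characteristic $p$, each symmetric Newton polygon of height $2g$
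and $p$-rank at least $g-4$ comes from a smooth curve of genus $g$.
We give a shorter proof. It rests on one dimension count, made at a product of two Jacobians
of smooth curves, and needs no prior information about the $p$-rank or Newton polygon strata
of the moduli space of curves.

\medskip
\noindent
MSC20: 11G10, 11G20, 14H10, 14H40.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $k=\overline{\FF}_p$.
Every symmetric Newton polygon of height $2g$ defines a non-empty stratum, of known dimension,
in the moduli space $\cA_g$ of principally polarized abelian varieties over $k$.
Much less is known for the moduli space $\cM_g$ of smooth curves; see the surveys
\cite{Pri18,Pri25}. A polygon \emph{occurs on $\cM_g$} if it is the Newton polygon of the
Jacobian of a smooth projective connected curve of genus $g$ over $k$.
This paper gives a short proof of the following theorem of Pries \cite[Theorem~4.3]{Pri23}.

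\begin{theorem}[See Theorem~\ref{Tmain}] \label{Tintro}
Let $p$ be any prime and let $g \geq 4$. If a symmetric Newton polygon of height $2g$ has
$p$-rank at least $g-4$, then it occurs on $\cM_g$.
\end{theorem}

The idea of Pries, which we keep, is to intersect the Newton polygon stratum with the closed
Torelli locus inside $\cA_g$, and to show that the intersection is too large to consist of
products. Her criterion \cite[Proposition~3.1]{Pri23} asks for a dimension bound for
\emph{every} decomposition $\xi=\xi_1\oplus\xi_2$ of the polygon.
This leads to three inductions on $g$, each with its own list of decompositions.
The bounds come from the dimensions of the $p$-rank strata of $\cM_g$ \cite{FvdG},
the generic Newton polygons of these strata \cite{AP}, and purity \cite{dJO}.
The remaining five families of polygons are quoted from \cite{FvdG,AP,Pri18}.

We show that \emph{one} decomposition is enough, provided that both summands come from smooth
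curves (Proposition~\ref{Pglue}). The reason is that a product of two Jacobians of smooth
curves splits in only one way. We can then choose a decomposition for which the trivial
dimension bounds suffice.

To illustrate, let $\xi$ have $p$-rank $f=g-4\geq 1$ and eight slopes $1/2$; this is the case
with the most decompositions in \cite{Pri23}. Let $J_1$ be the Jacobian of a smooth
supersingular curve of genus $4$, and $J_2$ that of a smooth ordinary curve of genus $f$.
Near $J_1\times J_2$, the points of the closed Torelli locus with polygon $\xi$ form a locus of
dimension at least $3g-9$. Those that come from singular curves are products of a supersingular
fourfold and a Jacobian of dimension $f$, so they depend on at most $4+(3f-2)=3g-10$ parameters.
Hence some point comes from a smooth curve.

Oort conjectured that a sum of two polygons which occur for smooth curves again occurs for a
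smooth curve \cite[Conjecture~8.5.7]{Oo05}. The count above proves the following case.

\begin{corollary}[See Corollary~\ref{Cord}]
If $d\leq 4$ and $\eta$ occurs on $\cM_d$, then the sum of $\eta$ and the ordinary polygon of
height $2f$ occurs on $\cM_{d+f}$, for every $f\geq 1$.
\end{corollary}

This reduces Theorem~\ref{Tintro} to the seven polygons of $p$-rank $0$ and height at most $8$.
Two of them are classical, and four follow from Proposition~\ref{Pglue} by attaching a
supersingular elliptic curve. The last one has slopes $1/4$ and $3/4$.
In \cite{Pri23} it is quoted from Achter and Pries \cite[Lemma~5.3]{AP}, who use a unitary
Shimura variety and, for $p=3$, an example found by computer.
So that no case of the theorem is assumed, Lemma~\ref{Lquarter} proves this one too, for all $p$
at once. Outside that lemma, we use only Oort's dimension formula for the strata of $\cA_g$,
on which \cite{Pri23} also depends, and the standard facts in Section~\ref{Snotation}.

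\begin{remark}
Several other ingredients come from earlier work.
Starting from two smooth curves, in order to avoid the other boundary divisors, is a device used
in the proof of \cite[Theorem~6.4]{Pri18}. That theorem adds ordinary slopes by a count in
$\overline{\cM}_g$, but it assumes that the stratum of $\eta$ in $\cM_d$ has a component of
exactly the expected dimension. Our contribution is to combine this device with the count in
$\cA_g$, and to observe that no such assumption is then needed for $d\leq 4$.
Supersingular curves of genus $4$ were first constructed for all $p$ in \cite{KHS}, and our count
for them is part of the one in \cite[Theorem~1.1]{Pri23}.
The proof of Lemma~\ref{Lquarter} is the ampleness argument of Shankar and Tsimerman
\cite[Proposition~2.4]{ST}, with a pencil in the style of Moret-Bailly \cite{MB} in place of the
theory of isogeny leaves.
\end{remark}

\section{Notation and background} \label{Snotation}

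We work over $k$ unless stated otherwise. Products of principally polarized abelian varieties
carry the product polarization.

\subsection{Newton polygons and the $p$-rank}

A \emph{Newton polygon in dimension $g$} is a convex piecewise linear function $\xi$ on $[0,2g]$,
with $\xi(0)=0$ and integral breakpoints, whose slopes
$0\leq\lambda_1\leq\dots\leq\lambda_{2g}\leq 1$ satisfy $\lambda_j+\lambda_{2g+1-j}=1$.
Its \emph{$p$-rank} is the number of slopes equal to $0$.
The sum $\xi_1\oplus\xi_2$ is formed by merging the two lists of slopes.
The Newton polygon of an abelian variety is an isogeny invariant, and it takes products to sums.

Write $\ord$ and $\sS$ for the polygons in dimension $1$ with slopes $0,1$ and $1/2,1/2$.
For $d\geq 3$, write $\nu_d$ for the polygon in dimension $d$ with slopes $1/d$ and $(d-1)/d$.
A slope with denominator $b$ has multiplicity divisible by $b$.
So $\nu_d$ is not a sum of two smaller polygons, and the polygons of $p$-rank $0$ in dimensions
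$1$ to $4$ are
\begin{equation} \label{Elist}
\sS,\quad \sS^2,\quad \sS^3,\quad \sS^4,\quad \nu_3,\quad \nu_3\oplus\sS,\quad \nu_4.
\end{equation}

For polygons in the same dimension, $\xi\geq\eta$ means that $\xi$ lies on or above $\eta$. Then:
\begin{equation} \label{Ecancel}
\text{if } \xi_1\geq\eta_1,\ \xi_2\geq\eta_2 \text{ and } \xi_1\oplus\xi_2=\eta_1\oplus\eta_2,
\text{ then } \xi_1=\eta_1 \text{ and } \xi_2=\eta_2.
\end{equation}
Indeed, the transform $\xi^*(t)=\max_x\,(tx-\xi(x))=\sum_j\max(t-\lambda_j,0)$ reverses
inequalities, takes $\oplus$ to $+$, and determines $\xi$.

\subsection{Jacobians of curves of compact type} \label{Scompact}

A stable curve is of \emph{compact type} when its Jacobian is an abelian variety; equivalently,
each node disconnects it. Cutting such a curve at a node writes its Jacobian as a product of two
non-zero Jacobians of curves of compact type \cite[Section~9.2, Example~8]{BLR}.
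In particular, a curve of compact type with Newton polygon $\nu_d$ is smooth.

Let $J_1,J_2$ be the Jacobians of two smooth curves of positive genus.
Then $J_1\times J_2$ is the Jacobian of the curve obtained by joining them at a point.
Recall that \emph{if $J_1\times J_2\cong X_1\times X_2$ with $X_1,X_2$ non-zero and principally
polarized, then $X_1,X_2$ are isomorphic to $J_1,J_2$ in some order}.
To see this, note that the theta divisor of $J_i$ is irreducible.
So the theta divisor of the product, which is unique up to translation, is the sum of the two
prime divisors $\Theta_{J_1}\times J_2$ and $J_1\times\Theta_{J_2}$.
These must be translates of $\Theta_{X_1}\times X_2$ and $X_1\times\Theta_{X_2}$ in some order,
and the factors are recovered as their stabilizers.

\subsection{Moduli spaces} \label{Smoduli}

The Deligne--Mumford stack $\cA_g$ is smooth and irreducible of dimension $g(g+1)/2$, and the
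Hodge line bundle $\omega$ is ample on its coarse space \cite[Chapters~IV and V]{FC}.
The Torelli morphism, from the stack of curves of compact type to $\cA_g$, is proper over $\ZZ$ by
stable reduction. Its image over $k$ is the \emph{closed Torelli locus} $T_g$, which is irreducible
of dimension $3g-3$ for $g\geq 2$. For $g=1$ we set $\cM_1=T_1=\cA_1$.
Thus $T_g=\cA_g$ for $g\leq 3$, and $\dim T_g\leq 3g-2$ for all $g\geq 1$.

The product morphisms $\cA_h\times\cA_{g-h}\to\cA_g$ are proper by the valuative criterion,
because the factors of an abelian variety with good reduction have good reduction.

\subsection{Newton polygon strata} \label{Sstrata}

Newton polygons go up under specialization, and the locus $\cA_g[\xi]\subset\cA_g$ where the
polygon equals $\xi$ is locally closed \cite[Theorem~2.3.1]{Katz}.
Put $T_g[\xi]=T_g\cap\cA_g[\xi]$.
The ordinary locus is open and contains the Jacobian of a chain of ordinary elliptic curves.
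Smoothing this chain shows that $\ord^g$ occurs on $\cM_g$ for all $g\geq 1$.

\begin{theorem}[Oort {\cite[Section~5]{Oo00}, \cite[Theorem~4.1]{Oo01}}] \label{Toort}
The stratum $\cA_g[\xi]$ is non-empty and of pure codimension
\[c(\xi)=\sum_{j=1}^{g}\lceil\xi(j)\rceil\]
in $\cA_g$. A general point $X$ of each component satisfies
$\dim_k\mathrm{Hom}(\alpha_p,X)\leq 1$.
\end{theorem}

The formula shows that $c(\xi\oplus\ord^f)=c(\xi)$.
On the list \eqref{Elist}, the values of $c$ are $1,2,4,6,3,5,4$.

\section{Intersection at a product of two Jacobians} \label{Smethod}

\subsection{A criterion with one decomposition}

\begin{proposition} \label{Pglue}
Let $g=g_1+g_2$ and $\xi=\xi_1\oplus\xi_2$, where $g_i\geq 1$ and $\xi_i$ occurs on $\cM_{g_i}$
for $i=1,2$. If
\begin{equation} \label{Eglue}
\dim T_{g_1}[\xi_1]+\dim T_{g_2}[\xi_2]<3g-3-c(\xi),
\end{equation}
then $\xi$ occurs on $\cM_g$.
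\end{proposition}

\begin{proof}
Let $J_i$ be the Jacobian of a smooth curve with polygon $\xi_i$, and let $S$ be an irreducible
component of $T_g[\xi]$ through $J_1\times J_2$.
Since $S$ is a component of the intersection of $T_g$ and $\cA_g[\xi]$ in the smooth stack $\cA_g$,
we have $\dim S\geq 3g-3-c(\xi)$.

Suppose that $\xi$ does not occur on $\cM_g$. Then $S$ is covered by the images of the product
morphisms $m_h\colon T_h\times T_{g-h}\to\cA_g$ with $0<h<g$.
These are proper and $S$ is irreducible, so some irreducible component $R$ of some $m_h^{-1}(S)$
maps onto $S$. In particular, $R$ has a point $(X_1,X_2)$ with $X_1\times X_2\cong J_1\times J_2$.
By Section~\ref{Scompact}, after exchanging the factors if necessary, $h=g_1$ and $X_i\cong J_i$.

Let $\eta_1,\eta_2$ be the polygons of the two factors at the generic point of $R$.
Then $\xi_i\geq\eta_i$ by specialization, and $\eta_1\oplus\eta_2=\xi$ because $R$ maps to $S$.
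By \eqref{Ecancel}, $\eta_i=\xi_i$. So a dense open part of $R$ lies in
$T_{g_1}[\xi_1]\times T_{g_2}[\xi_2]$, and
\[3g-3-c(\xi)\leq\dim S\leq\dim R\leq\dim T_{g_1}[\xi_1]+\dim T_{g_2}[\xi_2].\]
This contradicts \eqref{Eglue}.
\end{proof}

\subsection{Oort's conjecture with an ordinary summand}

\begin{corollary} \label{Cord}
Let $1\leq d\leq 4$ and $f\geq 1$. If $\eta$ occurs on $\cM_d$, then $\eta\oplus\ord^f$ occurs on
$\cM_{d+f}$.
\end{corollary}

\begin{proof}
We have $\dim\cA_d=d(d+1)/2\leq 3d-2$, because $(d-1)(d-4)\leq 0$.
The inclusions $T_d[\eta]\subset\cA_d[\eta]$ and $T_f[\ord^f]\subset T_f$ therefore give
\[\dim T_d[\eta]+\dim T_f[\ord^f]\leq\bigl(3d-2-c(\eta)\bigr)+(3f-2)
=3(d+f)-4-c(\eta\oplus\ord^f).\]
Since $\ord^f$ occurs on $\cM_f$, Proposition~\ref{Pglue} applies.
\end{proof}

\section{Applications} \label{Sapplications}

\subsection{The polygon with slopes $1/4$ and $3/4$}

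The polygon $\nu_4$ is not a sum, so it needs its own argument: the complement of $T_4$ contains no
complete curve, while $\cA_4[\nu_4]$ does.

\begin{lemma}[{\cite[Lemma~5.3]{AP}}] \label{Lquarter}
The polygon $\nu_4$ occurs on $\cM_4$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\omega^{8}$ is trivial on $\cA_4\setminus T_4$.}
The Schottky form is the difference of the degree $4$ theta series of the two even unimodular
lattices of rank $16$. It has weight $8$, and its zero set in $\cA_4(\mathbb{C})$ is the closed
Torelli locus, by Igusa \cite{Ig1,Ig2}. Scale it so that its Fourier coefficients are coprime
integers. By the $q$-expansion principle \cite[Chapter~V]{FC}, it defines a section of $\omega^8$
over $\ZZ_{(p)}$ that is non-zero modulo $p$.
The special fiber is irreducible, so the zero divisor of this section has no vertical component
and is the closure of its generic fiber. As the Torelli morphism is proper over $\ZZ_{(p)}$, its
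image contains this divisor. Hence the section has no zero on $\cA_4\setminus T_4$.

\emph{Step 2: a pencil in $\cA_4[\nu_4]$.}
By Theorem~\ref{Toort}, there is a point $X$ of $\cA_4[\nu_4]$ with only one subgroup scheme
$N\cong\alpha_p$. Since $X$ has $p$-rank $0$, every non-zero finite subgroup scheme of $p$-power
order contains $N$. Identify $X$ with its dual, and let $\phi\colon Y\to X$ be the dual of
$X\to X/N$. The principal polarization of $X$ pulls back to a polarization $\mu$ of $Y$, whose
kernel $K=\phi^{-1}(N)$ has order $p^2$.

Let $G$ be the kernel of either Frobenius or Verschiebung on $Y$.
It has order $p^4$ and contains $\ker\phi\cong\alpha_p$.
So $\phi(G)$ is non-zero and contains $N$, which gives $K\subset G$.
Thus both Frobenius and Verschiebung kill $K$, and $K\cong\alpha_p^2$.

The subgroup schemes $H_t\subset K$ of order $p$ form a flat family over $\PP^1$.
Having prime order, each $H_t$ is isotropic for the commutator pairing on $K$
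\cite[\S23, Lemma~1]{Mum}; so is the family, since $\PP^1$ is reduced.
Therefore $\mu$ descends to a principal polarization on the family $X_t=Y/H_t$
\cite[\S23]{Mum}, \cite{MB}. This defines a morphism $\PP^1\to\cA_4[\nu_4]$.

\emph{Step 3: the pencil meets $T_4$.}
For a fixed principally polarized $Z$, only finitely many isogenies $Y\to Z$ pull the polarization
back to $\mu$, by positivity of the Rosati involution \cite[\S21]{Mum}.
The kernels $H_t$ are distinct, so the $X_t$ are not all isomorphic.
By ampleness, $\omega$ has positive degree on the pencil, and by Step~1 some $X_t$ lies in $T_4$.
It is the Jacobian of a curve of compact type with polygon $\nu_4$, which is smooth by
Section~\ref{Scompact}.
\end{proof}

\subsection{Newton polygons for arbitrary $g$}

\begin{theorem} \label{Tmain}
For every prime $p$ and every $g\geq 1$, each Newton polygon in dimension $g$ with $p$-rank
$f\geq g-4$ occurs on $\cM_g$.
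\end{theorem}

\begin{proof}
The ordinary polygon occurs by Section~\ref{Sstrata}.
Any other polygon in the statement is the sum of $\ord^f$ and a polygon in the list \eqref{Elist}.
By Corollary~\ref{Cord}, it suffices to realize the seven polygons in that list.

The polygon $\sS$ is that of a supersingular elliptic curve.
Since $T_3=\cA_3$, some curve of compact type has polygon $\nu_3$, and it is smooth by
Section~\ref{Scompact}. Lemma~\ref{Lquarter} gives $\nu_4$.

The other four polygons have the form $\eta\oplus\sS$, with $\eta$ in dimension $d\leq 3$.
Here $T_d=\cA_d$ and $\dim T_1[\sS]=0$, so \eqref{Eglue} reads
$\dim\cA_d[\eta]<3d-c(\eta\oplus\sS)$. Theorem~\ref{Toort} gives the two sides:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\eta & \sS & \sS^2 & \sS^3 & \nu_3\\ \hline
\dim\cA_d[\eta] & 0 & 1 & 2 & 3\\
3d-c(\eta\oplus\sS) & 1 & 2 & 3 & 4
\end{array}
\]
Applying Proposition~\ref{Pglue} to the columns from left to right realizes
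$\sS^2$, $\sS^3$, $\sS^4$ and $\nu_3\oplus\sS$.
\end{proof}

\begin{remark}
Theorem~\ref{Tmain} covers all polygons in genus $4$, and all polygons of positive $p$-rank in
genus $5$. The bound $g-4$ enters the proof through the inequality $\dim\cA_d\leq 3d-2$,
which fails for $d\geq 5$.
\end{remark}

\begin{thebibliography}{FvdG04}

\bibitem[AP14]{AP}
J.~Achter and R.~Pries, \emph{Generic Newton polygons for curves of given $p$-rank},
Algebraic curves and finite fields, Radon Ser. Comput. Appl. Math. 16, De Gruyter, 2014, 1--21;
arXiv:1311.5846.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models},
Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[dJO00]{dJO}
A.~J. de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons},
J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem[FC90]{FC}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties},
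Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem[FvdG04]{FvdG}
C.~Faber and G.~van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map},
J. Reine Angew. Math. \textbf{573} (2004), 117--137.

\bibitem[Igu81a]{Ig1}
J.-I. Igusa, \emph{Schottky's invariant and quadratic forms},
E. B. Christoffel (Aachen/Monschau, 1979), Birkh\"auser, 1981, 352--362.

\bibitem[Igu81b]{Ig2}
J.-I. Igusa, \emph{On the irreducibility of Schottky's divisor},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 531--545.

\bibitem[Kat79]{Katz}
N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[KHS20]{KHS}
M.~Kudo, S.~Harashita, and H.~Senda,
\emph{The existence of supersingular curves of genus $4$ in arbitrary characteristic},
Res. Number Theory \textbf{6} (2020), Paper No.~44.

\bibitem[MB81]{MB}
L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$, I, II},
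Ast\'erisque \textbf{86} (1981), 109--140.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Oor00]{Oo00}
F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck},
Ann. of Math. (2) \textbf{152} (2000), 183--206.

\bibitem[Oor01]{Oo01}
F.~Oort, \emph{Newton polygon strata in the moduli space of abelian varieties},
Moduli of abelian varieties (Texel Island, 1999), Progr. Math. 195, Birkh\"auser, 2001, 417--440.

\bibitem[Oor05]{Oo05}
F.~Oort, \emph{Abelian varieties isogenous to a Jacobian}, in
Problems from the Workshop on Automorphisms of Curves,
Rend. Sem. Mat. Univ. Padova \textbf{113} (2005), 129--177.

\bibitem[Pri18]{Pri18}
R.~Pries, \emph{Current results on Newton polygons of curves}, arXiv:1806.04654.

\bibitem[Pri23]{Pri23}
R.~Pries, \emph{Some cases of Oort's conjecture about Newton polygons of curves},
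arXiv:2306.11080.

\bibitem[Pri25]{Pri25}
R.~Pries, \emph{The Torelli locus and Newton polygons}, arXiv:2509.00998.

\bibitem[ST18]{ST}
A.~N. Shankar and J.~Tsimerman, \emph{Unlikely intersections in finite characteristic},
Forum Math. Sigma \textbf{6} (2018), e13; arXiv:1610.03552.

\end{thebibliography}

\end{document}
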